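\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\dP}{P^{\downarrow}}
\newcommand{\dd}{{\rm d}}
\newcommand{\PD}{{\rm PD}}
\def\endpf{\hfill$\Box$\vskip0.4cm}
\def\proof{\noindent{\it Proof.\ }}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Characterizations of the Ewens--Pitman partitions by deletion of several rare species}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gnedin, Haulk and Pitman characterized the two-parameter family of exchangeable partitions by the independence of the frequency of the first species sampled and the renormalized frequencies of the others. For partitions with infinitely many species we show that much less suffices. Any fixed number $k$ of species may be deleted, only their total frequency $s$ need be recorded, and independence is needed only as $s\to0$, up to a relative error $o(s)$. The error cannot be relaxed to $O(s)$. For $k\ge2$ even exact independence is insufficient when the number of species is finite. We deduce a characterization by finite samples which involves just two values of the number of deleted individuals, and a characterization by a single Markov property of arbitrary order.
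\end{abstract}
\tableofcontents

\section{Introduction}

Kingman \cite{K78a} singled out the Ewens sampling formula among partition structures by its invariance under deletion of the species of a randomly chosen individual. Pitman \cite{P95} embedded the Ewens formula in a two-parameter family, and proved in \cite{P96} that this family is characterized by the mutual independence of the fractions $W_1,W_2,\ldots$ in the stick-breaking representation of the species frequencies in order of appearance. Settling a conjecture from \cite{P95}, Gnedin, Haulk and Pitman \cite{GHP} showed that it is enough for $W_1$ to be independent of $(W_2,W_3,\ldots)$. Recently Gil-Leyva, Lijoi, Mena and Pr\"unster \cite{GLMP} obtained the same conclusion for infinitely many species when $(W_j)$ is a Markov chain, subject to regularity conditions on its first steps.

This paper concerns the following property, for a fixed $k\ge1$:
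\begin{quote}
sample until $k$ species have been found, and remove these species from the population; if their total frequency $s$ is small, then the law of the remaining population, renormalized, does not depend on $s$, up to a factor $1+o(s)$.
\end{quote}
Theorem \ref{main} shows that among populations with infinitely many species of positive frequency only the two-parameter family has this property. This improves on \cite{GHP} already for $k=1$, since nothing is assumed about the deletion of a common species and nothing is assumed to hold exactly. For $k\ge2$ it appears to be new even under exact independence. No density, support or continuity condition is imposed.

The algebraic method of \cite{GHP} does not apply directly. A hypothesis about small $s$ gives no exact identity between partition probabilities, and for $k\ge2$ the total $s$ hides the individual frequencies. Instead we delete many groups of $k$ species and compare different orders of deletion. The main point is that any group becomes rare once enough other rare groups are added to the population, and that the hypothesis controls the effect of adding them. This produces an exact identity, which reduces the problem to the theorem of \cite{GHP}. The last section gives examples which show the limits of the result.

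\section{Partition Structures}

We use the standard theory of exchangeable partitions \cite{K78b,P95,CSP}. Let $\nabla$ be the set of sequences $q_1\ge q_2\ge\cdots\ge0$ with sum at most $1$. It is compact in the supremum norm. For $q\in\nabla$ let $\PP_q$ govern Kingman's paintbox partition of $\N$, in which each ball independently receives color $i$ with probability $q_i$, or a color of its own with probability $1-\sum_iq_i$. Every exchangeable partition $\Pi$ of $\N$ has law $\PP=\PP_\mu=\int\mu(\dd q)\PP_q$, where $\mu$ is the law of its ranked frequencies $\dP$. The exchangeable partition probability function (EPPF) $p(\lambda)=p_\mu(\lambda)=\int p_q(\lambda)\mu(\dd q)$ is the probability that the restriction $\Pi_n$ of $\Pi$ to $\{1,\ldots,n\}$ equals a specified partition with block sizes $\lambda$, where $n=|\lambda|$. The EPPF determines $\mu$. We call $P_*=1-\sum_i\dP_i$ the \emph{dust}, and write $\mathbf0$ for the partition into singletons.

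Let $K\le\infty$ be the number of blocks and $P_1,P_2,\ldots$ their frequencies in order of appearance. Put
$$S_j=P_1+\cdots+P_j,\qquad R_j=1-S_j,\qquad W_j=P_j/R_{j-1}.$$
If $K>k$ then $R_k>0$, and we let $Q_k\in\nabla$ be the decreasing rearrangement of $(P_{k+j}/R_k,\ j\ge1)$. This is the sequence of ranked frequencies of the partition left by deleting the first $k$ blocks, an operation studied in \cite[Section 4.3]{P03}.

\paragraph{The two-parameter family}
For $0\le\alpha<1$ and $\theta>-\alpha$, the \emph{$(\alpha,\theta)$ partition} is the one whose fractions $W_j$ are independent with beta$(1-\alpha,\theta+j\alpha)$ distributions. The law of its ranked frequencies is $\PD(\alpha,\theta)$. For this partition $Q_k$ is independent of $(P_1,\ldots,P_k)$ and has law $\PD(\alpha,\theta+k\alpha)$. The \emph{extended} family contains in addition the partitions with a fixed finite number of blocks whose frequencies are symmetric Dirichlet or all equal. We shall use the following form of the main result of \cite{GHP}.

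\begin{theorem}\label{ghp}{\rm\cite[Corollary 5]{GHP}}
Suppose that
\begin{equation}\label{reg}
\PP(\dP_1=1)=0\quad\mbox{and}\quad\PP(\dP_2>0,\ \dP_1+\dP_2<1)>0.
\end{equation}
Then $P_1$ and $Q_1$ are independent if and only if $\Pi$ belongs to the extended two-parameter family.
\end{theorem}

\paragraph{Characterizations by deletion of several blocks}
For nonnegative numbers or measures, write $X\approx_\eta Y$ if $e^{-\eta}Y\le X\le e^\eta Y$. For measures we allow $\eta$ to be a function. By a \emph{modulus} we mean a nondecreasing function $\rho:[0,\delta)\to[0,1]$, for some $0<\delta<1$, with $\rho(0+)=0$.

\begin{theorem}\label{main}
Fix $k\ge1$, and let $\Pi$ be an exchangeable partition which almost surely has infinitely many blocks of positive frequency. Then $\Pi$ is an $(\alpha,\theta)$ partition if and only if there are a probability measure $\nu$ on $\nabla$ and a modulus $\rho$ such that
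\begin{equation}\label{hyp}
\PP(Q_k\in\cdot\mid S_k=s)\approx_{s\rho(s)}\nu
\end{equation}
for almost every $s<\delta$ with respect to the law of $S_k$. In that case $\nu=\PD(\alpha,\theta+k\alpha)$.
\end{theorem}

In particular it suffices that $S_k$ and $Q_k$ be independent conditionally on $S_k<\delta$, for some $\delta>0$. Under unconditional independence the assumption on the blocks can be weakened.

\begin{theorem}\label{global}
Suppose that $\PP(K>k)=1$ and $\PP(K=\infty)>0$. Then $S_k$ and $Q_k$ are independent if and only if $\Pi$ is an $(\alpha,\theta)$ partition or $\mathbf0$.
\end{theorem}

The next result is the counterpart for finite samples.

\begin{theorem}\label{sample}
Under the assumptions of Theorem {\rm\ref{global}}, the $(\alpha,\theta)$ partitions and $\mathbf0$ are characterized by the following property:
\begin{quote}
from $n$ balls colored according to $\Pi_n$, pick one uniformly and remove all balls of its color, and do this $k$ times; for each large $r$, the conditional law of the coloring of the remaining balls, given that there are $r$ of them, is the same for $n=r+k$ as for $n=r+k+1$.
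\end{quote}
(No requirement is made if a conditioning event is null.) For $k=1$ the same property characterizes the extended two-parameter family among all partitions satisfying {\rm(\ref{reg})}.
\end{theorem}

For $k=1$, \cite[Theorem 3]{GHP} requires this agreement for all $n>r$ and all $r$. We shall see that the property amounts to
\begin{equation}\label{single}
p(2,1^{k-1},\lambda)=f(|\lambda|)\,p(1^k,\lambda)\qquad\mbox{for all $\lambda$ with $|\lambda|$ large},
\end{equation}
for some function $f$, where $1^k$ stands for $k$ parts equal to $1$. That is, in a large sample with at least $k$ singletons, the chance that the next ball joins a specified singleton depends only on the sample size. Zabell's sufficientness characterization \cite{Z97} makes an assumption of this kind for blocks of every size, and another on the chance of a new block.

\begin{corollary}\label{markov}
Let $\Pi$ have infinitely many blocks of positive frequency almost surely. Suppose that for one $k\ge2$
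\begin{itemize}
\item[\rm(i)] $W_1$ and $(W_{k+1},W_{k+2},\ldots)$ are conditionally independent given $(W_2,\ldots,W_k)$;
\item[\rm(ii)] on some cube $[0,\delta)^k$ the law of $(P_1,\ldots,P_k)$ is equivalent to Lebesgue measure.
\end{itemize}
Then $\Pi$ is an $(\alpha,\theta)$ partition.
\end{corollary}

The theorem in \cite[Section 2.3]{GLMP} assumes the first-order Markov property at every index, together with one of three conditions. Their condition (A) is that the law of $(W_1,W_2)$ be equivalent to Lebesgue measure on the whole square. The corollary extends that case to Markov dependence of any finite order, assumed at one index, with the density condition needed only near the origin. Their other two conditions involve continuity of a transition kernel and are not comparable with (ii).

\section{Groups of Deleted Blocks}

Let $D_n$ be the event that $1,\ldots,n$ lie in distinct blocks. By \cite{P95},
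\begin{equation}\label{Dn}
\PP(D_n\mid P_1,P_2,\ldots)=R_1\cdots R_{n-1}.
\end{equation}
Two further facts are immediate from the paintbox construction.
\begin{itemize}
\item[(a)] On $D_n$, the law of $(P_1,\ldots,P_n,Q_n)$ is invariant under permutations of $P_1,\ldots,P_n$.
\item[(b)] Given the paintbox and the colors of the first $k$ balls, on $D_k$ each later ball avoids these colors independently with probability $R_k$, and the balls which do so are a sample from the paintbox $Q_k$.
\end{itemize}

\begin{lemma}\label{moments}
Suppose $K>k$ almost surely. Then {\rm(\ref{single})} holds for some $f$ if and only if $S_k$ and $Q_k$ are independent under $\PP(\cdot\mid D_k)$. In that case, with $\nu$ the law of $Q_k$ given $D_k$, $r=|\lambda|$ and $c_r=\E[R_k^r;D_k]>0$,
\begin{equation}\label{fact}
p(1^k,\lambda)=c_r\,p_\nu(\lambda),\qquad k\,p(2,1^{k-1},\lambda)=(c_r-c_{r+1})\,p_\nu(\lambda).
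\end{equation}
\end{lemma}
\proof
Put $x_r(\lambda)=\E[R_k^r\,p_{Q_k}(\lambda);D_k]$. By (b), for $r=|\lambda|$,
$$p(1^k,\lambda)=x_r(\lambda),\qquad k\,p(2,1^{k-1},\lambda)=x_r(\lambda)-x_{r+1}(\lambda).$$
So independence gives (\ref{fact}), and hence (\ref{single}).

Conversely, (\ref{single}) says that $x_{r+1}(\lambda)=(1-kf(r))x_r(\lambda)$ when $r=|\lambda|$ is large. For any $\lambda$ and $r\ge|\lambda|$, the function $q\mapsto p_q(\lambda)$ is a sum of functions $p_q(\lambda')$ with $|\lambda'|=r$, and so is the constant $1$. Hence for each fixed $\lambda$ the recursion holds for all large $r$, and it holds for $c_r$ as well. Thus $x_r(\lambda)/c_r$ is eventually constant. Since $0<R_k\le1$, uniqueness in the Hausdorff moment problem shows that, under $\PP(\cdot\mid D_k)$, the conditional mean of $p_{Q_k}(\lambda)$ given $R_k$ is constant. These means determine the conditional law of $Q_k$.
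\endpf

For the rest of this section suppose $K=\infty$ almost surely. Divide the first $nk$ blocks into $n$ groups of $k$, and measure each group against what remains after all are deleted:
$$U_j=\frac{S_{jk}-S_{(j-1)k}}{R_{nk}},\qquad 1+U_1+\cdots+U_n=\frac1{R_{nk}}.$$
Define a kernel from $\nabla$ to $[0,\infty)^n\times\nabla$ by
$$G_n(q;\dd u,\dd q')=\E_q\big[R_{nk}^{-nk};\ D_{nk},\ U\in\dd u,\ Q_{nk}\in\dd q'\big],$$
and let $G_0(q;\cdot)$ be the unit mass at $q$. These are weighted reduced Campbell measures; for characterizations of the Dirichlet process by exact identities for first-order Campbell measures see \cite{DL,Last}. By (a), $G_n$ is symmetric in $u_1,\ldots,u_n$. With the notation
$$t=1+u_2+\cdots+u_n$$
we have, for measurable $\Phi\ge0$,
\begin{multline}\label{chain}
\int G_n(q;\dd u,\dd q')\,\Phi(u,q')\\
=\int G_1(q;\dd\sigma,\dd q'')\int G_{n-1}(q'';\dd u_2\cdots\dd u_n,\dd q')\,t^k\,\Phi(t\sigma,u_2,\ldots,u_n,q').
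\end{multline}
Indeed $t=R_k/R_{nk}$ and $U_1=tS_k/R_k$. By (b), balls $k+1,\ldots,nk$ avoid the first $k$ colors with probability $R_k^{(n-1)k}$, and $R_{nk}^{-nk}R_k^{(n-1)k}=R_k^{-k}\,t^{(n-1)k}\,t^k$.

We shall work with the following condition: for some modulus $\rho$, finite measure $A$ on $[0,\delta)$ and probability measure $\nu$,
\begin{equation}\label{H}
\mu G_1(\dd\sigma,\dd q')\approx_{\sigma\rho(\sigma)}A(\dd\sigma)\,\nu(\dd q')\qquad\mbox{on }\{\sigma<\delta\}.
\end{equation}

\begin{lemma}\label{toH}
Condition {\rm(\ref{H})} follows from {\rm(\ref{hyp})}, with the same $\nu$. It also follows from independence of $S_k$ and $Q_k$ under $\PP(\cdot\mid D_k)$.
\end{lemma}
\proof
The measure $\mu G_1$ is obtained from the law of $(S_k,Q_k)$ on $D_k$ by the weight $(1-s)^{-k}$ and the substitution $\sigma=s/(1-s)$. This proves the second assertion. For the first, (\ref{Dn}) gives
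$$\E\,\Phi(S_k,Q_k)=\E\big[(R_1\cdots R_{k-1})^{-1}\Phi(S_k,Q_k);D_k\big].$$
By (a), the weight $(R_1\cdots R_{k-1})^{-1}$ may be replaced by its average over permutations of $P_1,\ldots,P_k$. For $S_k\le1/2$ this average is $1+\frac{k-1}2S_k+O(S_k^2)$, with a constant depending only on $k$. So the law of $(S_k,Q_k)$ and its restriction to $D_k$ differ by a function of $s$ times a factor $e^{O(s^2)}$. Absorb the former into $A$ and the latter into $\rho$, decreasing $\delta$ if necessary.
\endpf

\section{Partitions with Infinitely Many Blocks}

Theorem \ref{main} will be read from a slightly more general statement.

\begin{proposition}\label{core}
Suppose that $K=\infty$ almost surely, that $\PP(\dP_j>0)>0$ for every $j$, and that {\rm(\ref{H})} holds. Then $\Pi$ is an $(\alpha,\theta)$ partition.
\end{proposition}

These assumptions are in force through the proof of the proposition. Let $\Gamma_n(\dd u)=\mu G_n(\dd u,\nabla)$, a symmetric measure on $[0,\infty)^n$. For all $x>0$,
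\begin{equation}\label{bounds}
0<\Gamma_n((0,x]^n)\le\Gamma_n([0,x]^n)\le(1+nx)^{nk}.
\end{equation}
The upper bound is clear from the definition. For the lower bound, note that for every $j$ the frequencies of ranks $j+1,\ldots,j+nk$ are at most $1/j$, and are all positive with positive probability. In particular
$$F(x):=A((0,x])>0\qquad(0<x<\delta).$$

Write $A(\dd u/t)$ for the image of $A$ under multiplication by $t$. From (\ref{chain}) and (\ref{H}), on the set $\{u_1<\delta t\}$,
$$\Gamma_n(\dd u)\approx_{u_1/t}A(\dd u_1/t)\ t^k\,\nu G_{n-1}(\dd u_2\cdots\dd u_n,\nabla).$$
This gives the following \emph{exchange rule}. Let $B$ be a bounded Borel set of points $(u_2,\ldots,u_n)$, on which $t\ge t_0$, and let $E,E'\subset[0,x]$ with $x<\delta t_0$. Then
\begin{equation}\label{exch}
A(E/t)\le c\,A(E'/t)\mbox{ on }B\quad\Longrightarrow\quad\Gamma_n(E\times B)\le c\,e^{2x/t_0}\,\Gamma_n(E'\times B).
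\end{equation}
Moreover, if $A(E'/t)>0$ on $B$, then $\Gamma_n(E\times B)>0$ implies $\Gamma_n(E'\times B)>0$. By symmetry the rule applies to every coordinate.

\begin{lemma}\label{power}
There are $\gamma>0$ and $c_0>0$ such that $F(x)\sim c_0x^\gamma$ as $x\downarrow0$. Moreover $A(\{0\})=0$, and $P_*=0$ almost surely.
\end{lemma}
\proof
We compare two ways of changing one group of fixed size and $n$ small groups. The error due to the fixed group is then shared among the $n$ others.

Fix $0<\kappa<\delta/2$. Since $F>0$ and $F(0+)=0$, there are disjoint compact intervals $J_1,J_2\subset(0,\kappa)$ of positive $A$-measure, with $J_1$ to the left of $J_2$. Constants below may depend on these intervals. For small $x$ put $n=\lceil x^{-1/2}\rceil$ and $w=2nx$, so that $w$ is of order $x^{1/2}$. By the pigeonhole principle there are $v_i\in J_i$ with $A([v_i,v_i+w])\ge cw$. Set
$$V_i=[v_i,v_i+2w],\qquad t_i^-=1+v_i,\qquad t_i^+=1+v_i+3w,$$
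and $X_i(E)=\Gamma_{n+1}(V_i\times E^n)$ for $E\subset[0,2x]$.

When the first coordinate is exchanged, $t\in[1,1+w]$, so $V_i/t\supset[v_i,v_i+w]$ and $cw\le A(V_i/t)\le A([0,\delta))$. Therefore $X_1(E)$ and $X_2(E)$ differ by a factor of at most $C/w$. By (\ref{bounds}) they are positive and finite for $E=(0,\varepsilon]$.

When any other coordinate is exchanged, $t\in[t_i^-,t_i^+]$. So for $0<\varepsilon'\le\varepsilon\le2x$, applying (\ref{exch}) $n$ times gives
$$e^{-4nx}\left(\frac{F(\varepsilon/t_i^+)}{F(\varepsilon'/t_i^-)}\right)^n\le\frac{X_i((0,\varepsilon])}{X_i((0,\varepsilon'])}\le e^{4nx}\left(\frac{F(\varepsilon/t_i^-)}{F(\varepsilon'/t_i^+)}\right)^n.$$
The middle terms for $i=1,2$ differ by a factor of at most $(C/w)^2$. Taking $n$th roots, for $\{i,j\}=\{1,2\}$,
\begin{equation}\label{cross}
\frac{F(\varepsilon/t_i^+)}{F(\varepsilon'/t_i^-)}\le e^\eta\,\frac{F(\varepsilon/t_j^-)}{F(\varepsilon'/t_j^+)},\qquad\eta=8x+\frac2n\log\frac Cw=O(x^{1/3}).
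\end{equation}
Let $a=a(x)=t_2^-/t_1^+$ and $b=b(x)=t_2^+/t_1^-$. For small $x$ we have $a<b\le1+2\kappa$, the number $a$ exceeds $1$ and is bounded away from it, and $b/a=1+O(w)$. Use (\ref{cross}) with $i=1$, $\varepsilon=t_1^+x$, and then with $i=2$, $\varepsilon=t_1^-x$. We obtain, for all $0<y\le x/2$,
\begin{equation}\label{two}
\frac{F(x)}{F(x/a)}\le e^\eta\frac{F(y)}{F(y/b)},\qquad\frac{F(y)}{F(y/a)}\le e^\eta\frac{F(x)}{F(x/b)}.
\end{equation}

Let $\gamma_-$ and $\gamma_+$ be the lower and upper limits of $\log F(y)/\log y$ as $y\downarrow0$. Keeping $x$ fixed, multiply the first inequality in (\ref{two}) along $y,y/b,y/b^2,\ldots$, and the second along $y,y/a,y/a^2,\ldots$. Since $F$ is monotone, this gives
$$\log\frac{F(x)}{F(x/a)}\le\gamma_-\log b+\eta,\qquad\gamma_+\log a\le\log\frac{F(x)}{F(x/b)}+\eta.$$
Thus $0\le\gamma_-\le\gamma_+<\infty$, and because $b/a=1+O(w)$,
$$\frac{F(x)}{F(x/a)}\le a^{\gamma_-}e^{O(x^{1/3})},\qquad\frac{F(x)}{F(x/b)}\ge b^{\gamma_+}e^{-O(x^{1/3})}.$$
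Now iterate these bounds under the maps $x\mapsto x/a(x)$ and $x\mapsto x/b(x)$ respectively. The iterates decrease geometrically, so the errors sum to $O(x^{1/3})$. Interpolating by monotonicity, for all $y\le x$,
\begin{align*}
y^{-\gamma_-}F(y)&\ge(1+2\kappa)^{-\gamma_-}e^{-O(x^{1/3})}\,x^{-\gamma_-}F(x),\\
y^{-\gamma_+}F(y)&\le(1+2\kappa)^{\gamma_+}e^{O(x^{1/3})}\,x^{-\gamma_+}F(x).
\end{align*}
The first line forces $\gamma_+=\gamma_-=:\gamma$. Together the two lines show that $y^{-\gamma}F(y)$ is bounded away from $0$ and $\infty$, and that its upper and lower limits have ratio at most $(1+2\kappa)^\gamma$. As $\kappa$ was arbitrary, the limit $c_0$ exists. Since $F(0+)=0$, we have $\gamma>0$.

Suppose $A(\{0\})>0$. Then we may derive (\ref{cross}) with $\{0\}$ in place of $(0,\varepsilon']$, and both denominators become $A(\{0\})$. The first inequality in (\ref{two}) becomes $F(x)/F(x/a)\le e^\eta$, which contradicts $F(x)/F(x/a)\sim a^\gamma$. So $A(\{0\})=0$, and $\E P_*^k=\mu G_1(\{0\}\times\nabla)=0$.
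\endpf

Since $K=\infty$ and there is no dust, all the frequencies are positive almost surely. The lemma also shows that $A((y,2y])>0$ for all small $y$.

\begin{lemma}\label{gammak}
$\gamma\le k$.
\end{lemma}
\proof
Let $\gamma'<\gamma$. We change the box $(z,2z]^n$ into $(2z,4z]^n$ one coordinate at a time. At each step $y=z/t\le1/(n-1)$, whatever $z>0$ is. As $y\downarrow0$,
$$\frac{F(4y)-F(2y)}{F(2y)-F(y)}\to2^\gamma.$$
Hence if $n$ is large enough, (\ref{exch}) gives
$$\Gamma_n((2z,4z]^n)\ge2^{n\gamma'}\,\Gamma_n((z,2z]^n)\qquad\mbox{for all }z>0.$$
For small $z$ the right side is positive, by exchange from $(0,z]^n$. Iterating and comparing with the upper bound in (\ref{bounds}), we get $\gamma'\le k$.
\endpf

We next compare $\nu$ with $\mu$. For $q\in\nabla$ with $0<q_i<1$, let $q^{(i)}$ be $q$ with $q_i$ deleted and the other terms divided by $1-q_i$. For an $(\alpha,\theta)$ partition with $\alpha>0$, the function $\Lambda$ in the next lemma is a multiple of the $k$th power of the $\alpha$-diversity \cite{CSP}.

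\begin{lemma}\label{density}
There is a measurable function $\Lambda:\nabla\to[0,\infty]$, positive and finite $\mu$-almost everywhere, such that $\nu(\dd q)=\Lambda(q)\mu(\dd q)$ and
\begin{equation}\label{homog}
\Lambda(q)=(1-q_i)^{k-\gamma}\Lambda(q^{(i)})\qquad\mbox{whenever }0<q_i<1.
\end{equation}
\end{lemma}
\proof
For $0<h<\min(\gamma,1)$ put
$$Z_h(q)=h\sum q_{i_1}\cdots q_{i_k}\,s^{h-\gamma},\qquad s=q_{i_1}+\cdots+q_{i_k},$$
where the sum is over $k$-tuples of distinct indices of positive terms.

We first show that $Z_h$ is bounded in $L^2(\mu)$. Exchanging $(0,x]$ for $(0,\delta/2]$ in both coordinates gives $\Gamma_2((0,x]^2)\le Cx^{2\gamma}$ for $x\le\delta/2$. Let $m_\varepsilon(q)$ be the sum of the terms $q_i\le\varepsilon$. Under $\PP_q$, the probability that the first $2k$ balls have distinct colors, each of frequency in $(0,\varepsilon]$, is at least $(m_\varepsilon-2k\varepsilon)_+^{2k}$. For $\varepsilon\le1/(4k)$ this event implies $U_1,U_2\le2k\varepsilon$. Using Lemma \ref{gammak}, we deduce
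$$\int m_\varepsilon^{2k}\,\dd\mu\le C(\varepsilon^{2\gamma}+\varepsilon^{2k})\le2C\varepsilon^{2\gamma}$$
for small $\varepsilon$, and hence for all $\varepsilon\le1$ after increasing $C$. Grouping the tuples according to $2^{-j-1}<s\le2^{-j}$,
$$\|Z_h\|_2\le h\sum_{j\ge0}2^{(j+1)(\gamma-h)}\|m_{2^{-j}}^k\|_2\le C'h\sum_{j\ge0}2^{-jh}\le C''.$$

Next, for continuous $g$ on $\nabla$,
\begin{equation}\label{weak}
\lim_{h\downarrow0}\int Z_h\,g\,\dd\mu=\gamma c_0\,\nu(g).
\end{equation}
To see this, fix a small $\varepsilon$. The tuples with $s>\varepsilon$ contribute $O(h)$. For a tuple with $s\le\varepsilon$, the sequence $q'$ left after deletion and renormalization is within $3\varepsilon$ of $q$. The kernel $G_1(q;\cdot)$ assigns to this tuple the mass $q_{i_1}\cdots q_{i_k}(1-s)^{-k}$, at the point $(s/(1-s),q')$. So by (\ref{H}) and uniform continuity of $g$, these tuples contribute
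$$(\nu(g)+o(1))\ h\int_{(0,\,\varepsilon/(1-\varepsilon)]}\sigma^{h-\gamma}A(\dd\sigma),$$
where $o(1)\to0$ as $\varepsilon\downarrow0$, uniformly in $h$. By Lemma \ref{power} and integration by parts, the second factor tends to $\gamma c_0$ as $h\downarrow0$. This proves (\ref{weak}).

Some sequence $Z_{h_j}$ with $h_j\downarrow0$ converges weakly in $L^2(\mu)$, and by (\ref{weak}) its limit is $\gamma c_0\,\dd\nu/\dd\mu$. By Mazur's lemma and passage to a subsequence, there are finite convex combinations $Z^{(j)}$ of the $Z_h$ with $h\le1/j$ which converge to this limit $\mu$-almost everywhere. Define $\Lambda=(\gamma c_0)^{-1}\liminf_jZ^{(j)}$ at every point of $\nabla$. Separating the tuples which contain the index $i$, we have
$$Z_h(q)=(1-q_i)^{k-\gamma+h}Z_h(q^{(i)})+r_h,\qquad0\le r_h\le hk\,q_i^{1-\gamma},$$
and (\ref{homog}) follows.

Finally, $0<\Lambda<\infty$ holds $\nu$-almost everywhere. So by (\ref{H}), for $\mu$-almost every $q$, deletion of any $k$ terms with $s/(1-s)<\delta$ leaves a sequence $q'$ with $0<\Lambda(q')<\infty$. There are such terms, and (\ref{homog}) gives $0<\Lambda(q)<\infty$.
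\endpf

So far we have used only $\rho\le1$. The condition $\rho(0+)=0$ enters in the next lemma, which turns (\ref{H}) into an exact identity on the whole range.

\begin{lemma}\label{dilute}
Under $\PP(\cdot\mid D_k)$, the variables $S_k$ and $Q_k$ are independent, and $Q_k$ has law $\nu$.
\end{lemma}
\proof
For bounded measurable $g\ge0$ on $\nabla$ and $n\ge0$, define the symmetric measure
$$\Gamma_n^g(\dd u)=\int\mu G_n(\dd u,\dd q')\,g(q')\Lambda(q')^{1-n}.$$
Thus $\Gamma_0^g$ is the number $\nu(g)$, and we must prove that $\Gamma_1^g=\nu(g)\Gamma_1^1$. In (\ref{chain}), repeated use of (\ref{homog}) gives $\Lambda(q'')=t^{\gamma-k}\Lambda(q')$. Combining (\ref{chain}), (\ref{H}) and $\nu(\dd q'')=\Lambda(q'')\mu(\dd q'')$, we find that on $\{u_1<\delta t\}$, with $\sigma=u_1/t$,
\begin{equation}\label{peel}
\Gamma_n^g(\dd u)\approx_{\sigma\rho(\sigma)}t^\gamma A(\dd u_1/t)\,\Gamma_{n-1}^g(\dd u_2\cdots\dd u_n).
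\end{equation}
By symmetry, (\ref{peel}) can be used to remove any coordinate.

Fix $z>0$. Let $I=(\varepsilon,2\varepsilon]$, with $\varepsilon<\delta/2$ so small that $A(I/t)>0$ for all $t\ge1$. Take $N$ with $N\varepsilon\ge z/\delta$, and put
$$\eta_1=2N\varepsilon\rho(2\varepsilon),\qquad\eta_2=z/(N\varepsilon).$$
For Borel $V\subset[0,z]$ we evaluate $\Gamma_{N+1}^g(V\times I^N)$ in two ways. Removing the $N$ small coordinates one after another gives
$$\Gamma_{N+1}^g(V\times I^N)\approx_{\eta_1}\int_V\varphi(v)\,\Gamma_1^g(\dd v).$$
Here $\varphi(v)$ is an $N$-fold iterated integral over $I$ of the kernels $t^\gamma A(\dd u/t)$. It is positive and finite, and depends on neither $g$ nor $V$.

Alternatively we may remove the coordinate in $V$ first, because for it $t>N\varepsilon$ and so $\sigma<\eta_2\le\delta$. Removing the other $N$ afterwards gives
$$\Gamma_{N+1}^g(V\times I^N)\approx_{\eta_1+\eta_2}\nu(g)\,\Psi(V)$$
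for a finite measure $\Psi$ which does not depend on $g$.

Hence $\varphi\,\Gamma_1^g\approx_{2\eta_1+\eta_2}\nu(g)\Psi$ as measures on $[0,z]$. Comparing with the case $g=1$ and cancelling $\varphi$,
$$\Gamma_1^g\approx_{4\eta_1+2\eta_2}\nu(g)\,\Gamma_1^1\qquad\mbox{on }[0,z].$$
Since $\rho(0+)=0$, we can let $\varepsilon\downarrow0$ with $N\varepsilon\to\infty$ and $N\varepsilon\rho(2\varepsilon)\to0$. Both errors then vanish, and $z$ was arbitrary.
\endpf

\paragraph{Proof of Proposition \ref{core}}
By Lemmas \ref{dilute} and \ref{moments}, formula (\ref{fact}) holds. For $|\lambda|=r$, the symmetry of $p$ gives
$$c_{r+2}\,p_\nu(2,\lambda)=p(1^k,2,\lambda)=p(2,1^{k-1},1,\lambda)=\frac{c_{r+1}-c_{r+2}}k\,p_\nu(1,\lambda).$$
So $p_\nu$ satisfies (\ref{single}) with $k=1$. By Lemma \ref{moments} with $k=1$, the variables $P_1$ and $Q_1$ are independent under $\PP_\nu$. By Lemma \ref{density},
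$$\frac{\dd\PP_\mu}{\dd\PP_\nu}=\frac1{\Lambda(\dP)}=\frac{(1-P_1)^{\gamma-k}}{\Lambda(Q_1)}.$$
This is a function of $P_1$ times a function of $Q_1$, so the two variables are also independent under $\PP_\mu$. All frequencies are positive, so (\ref{reg}) holds. Theorem \ref{ghp} places $\Pi$ in the extended family, and $K=\infty$ leaves only the $(\alpha,\theta)$ partitions.
\endpf

\paragraph{Proof of Theorem \ref{main}}
Condition (\ref{hyp}) is sufficient by Lemma \ref{toH} and Proposition \ref{core}. For an $(\alpha,\theta)$ partition the left side of (\ref{hyp}) is $\PD(\alpha,\theta+k\alpha)$. This proves necessity, and letting $s\downarrow0$ identifies $\nu$.
\endpf

\paragraph{Proof of Corollary \ref{markov}}
We combine conditional independence with symmetry, as in \cite[Section 4]{GHP} and \cite{GLMP}. Let $Y_j=P_j/R_k$ for $j\le k$, so that $W_j=Y_j/(1+Y_j+\cdots+Y_k)$. The vectors $(W_2,\ldots,W_k)$ and $(Y_2,\ldots,Y_k)$ determine each other, and $Q_k$ is a function of $(W_{k+1},W_{k+2},\ldots)$. So by (i), for Borel $B\subset\nabla$ the function $\psi(y)=\PP(Q_k\in B\mid Y=y)$ has a version not depending on $y_1$. By (\ref{Dn}), $\psi$ is unchanged by conditioning on $D_k$, so by (a) it is almost everywhere symmetric.

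By (ii), the law of $Y$ is equivalent to Lebesgue measure on a cube with a corner at $0$. On this cube, up to null sets, $\psi$ depends on none of its coordinates, and is therefore constant. Since $Y$ lies in the cube whenever $S_k$ is small, (\ref{hyp}) holds with $\rho=0$.
\endpf

\section{Exact independence without infinitely many positive frequencies}

\paragraph{Proof of Theorems \ref{global} and \ref{sample}}
The listed partitions have the stated properties, since for them $Q_k$ is independent of $(P_1,\ldots,P_k)$; for Theorem \ref{sample} this uses Lemma \ref{moments} and the following reformulation.

By exchangeability, the random deletion in Theorem \ref{sample} may be replaced by deletion of the first $k$ blocks of $\Pi_n$. Consider the probability that the remaining balls form a specified partition with block sizes $\lambda$, where $|\lambda|=r$. For $n=r+k$ it is $p(1^k,\lambda)$. For $n=r+k+1$ it is $p(2,1^{k-1},\lambda)\sum_{j=1}^k(n-j)$, since the doubleton may be the $j$th block and then has $n-j$ possible second elements. So the property in Theorem \ref{sample} is equivalent to (\ref{single}), and by Lemma \ref{moments} to independence of $S_k$ and $Q_k$ given $D_k$. For $k=1$ the conditioning is void, and Theorem \ref{ghp} gives the last assertion of Theorem \ref{sample}.

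It remains to assume that $S_k$ and $Q_k$ are independent under $\PP'$, where $\PP'$ is $\PP$ or $\PP(\cdot\mid D_k)$. By (\ref{Dn}), these two measures have the same null events among those determined by $(P_j)$.

First suppose $K=\infty$ almost surely, so that (\ref{H}) holds by Lemma \ref{toH}. If $\PP(S_k=0)=1$ then $\Pi=\mathbf0$. If $\PP(S_k=0)=0$ there is no dust, and Proposition \ref{core} applies. In the remaining case, conditioning on $S_k=0$ shows that the law $\nu$ of $Q_k$ under $\PP'$ is proportional to $P_*^k\,\dd\mu$. Suppose that under $\nu$ the number of positive terms had a finite essential supremum $j$. By independence, with positive probability $S_k>0$ while $Q_k$ has dust and $j$ positive terms. On this event $\dP$ has dust and more than $j$ positive terms, contrary to the choice of $j$. So $\PP(\dP_j>0)>0$ for all $j$. But then Lemma \ref{power} shows that there is no dust, so this case does not occur.

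In general, $K$ is a function of $\dP$ and also a function of $Q_k$. Conditioning on a value of $K$ therefore preserves exchangeability, the assumed independence, and the law of $S_k$ under $\PP'$. Conditioning on $K=\infty$, we obtain $\mathbf0$ or an $(\alpha,\theta)$ partition. In either case $\PP'(S_k\le\varepsilon)\ge c\,\varepsilon^k$ for small $\varepsilon$, by Lemmas \ref{power} and \ref{gammak} in the latter. On the other hand, if $M<\infty$ and $\PP(K=M)>0$, then for $\varepsilon\le1/2$
$$\PP(S_k\le\varepsilon\mid K=M)\le M^k(2\varepsilon)^k\,\PP(\dP_M\le\varepsilon\mid K=M)=o(\varepsilon^k).$$
The same bound holds under $\PP'$ up to a constant factor. This is a contradiction, so $K=\infty$ almost surely.
\endpf

\section{Limits of the deletion property}

The first three examples have a nonconstant density with respect to $\PD(0,\theta)$. They lie outside the two-parameter family, because the $(0,\theta)$ partition is its only member for which the number of blocks of $\Pi_n$ is asymptotic to $\theta\log n$ \cite[Chapter 3]{CSP}. We use the standard representation of $\PD(0,\theta)$ as the law of $\xi/T$, where $\xi_1>\xi_2>\cdots$ are the points of a Poisson process of intensity $\theta x^{-1}e^{-x}\dd x$, and $T=\sum_i\xi_i$ is independent of $\xi/T$ and has mean $\theta$.

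\paragraph{The error $o(s)$ cannot be replaced by $O(s)$}
Take a density proportional to $H(q)=1+\sum_iq_i^2$. Then $H(\dP)=H(Q_k)e^{O(S_k)}$ uniformly. Since $S_k$ and $Q_k$ are independent under $\PD(0,\theta)$, the new law satisfies $\PP(Q_k\in\cdot\mid S_k=s)\approx_{Cs}\nu$, where $\nu$ is the new law itself.

\paragraph{The error must be relative}
Take a density proportional to $H(q)=1+q_2/q_1$. Then $H(\dP)=H(Q_k)$ unless the second term of $Q_k$ is at most $S_k/R_k$. Under $\PD(0,\theta)$,
$$\PP(\dP_2\le x)\,\PP(T\le1)\le\PP(\xi_2\le x)=O(x^\theta\log(1/x)).$$
So under the new law, the conditional distribution of $Q_k$ given $S_k=s$ is within $O(s^\theta\log(1/s))$ of a fixed distribution in total variation. As $\theta$ is arbitrary, no power rate in total variation can replace (\ref{hyp}).

\paragraph{The first frequency cannot be ignored}
Let $\phi=1$ on $(0,\log2]$ and $\phi=-1$ on $(\log2,\infty)$, so that $\int_0^\infty\phi(x)e^{-x}\dd x=0$. Put $\chi=\prod_i\phi(\xi_i)$ and $H(q)=\E[T\chi\mid\xi/T=q]$. Then $|H|\le\theta$, and $H$ is not almost everywhere zero, since $H(q)\to\theta$ as $q_1\to0$. For bounded $g$, the Mecke equation \cite[Theorem 4.1]{LP} gives
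$$\E[H(\dP)g(Q_1)]=\E\Big[\chi\sum_i\xi_i\,g\big((\xi/T)^{(i)}\big)\Big]=\theta\int_0^\infty\phi(x)e^{-x}\dd x\ \E[\chi\,g(\xi/T)]=0.$$
Under the density $1+H/(2\theta)$, therefore, $Q_1$ still has law $\PD(0,\theta)$. So there is an exchangeable partition outside the two-parameter family for which $W_2,W_3,\ldots$ are independent beta$(1,\theta)$ variables.

\paragraph{Finitely many blocks}
For $k\ge2$ the assumption $\PP(K=\infty)>0$ cannot be omitted from Theorem \ref{global}.

\begin{proposition}
For all $M>k\ge2$ there is an exchangeable partition with exactly $M$ blocks, outside the extended two-parameter family, for which $S_k$ and $Q_k$ are independent.
\end{proposition}
\proof
Start with ranked frequencies uniform on $\{x_1>\cdots>x_M>0,\ \sum_ix_i=1\}$. This is a symmetric Dirichlet model, so $S_k$ and $Q_k$ are independent. For a $k$-subset $I$ of $\{1,\ldots,M\}$, let $w_I(x)$ be the probability that the first $k$ colors found are those in $I$. On that event $(S_k,Q_k)$ is a function of $(x_i,\ i\notin I)$.

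Using coordinates $x_1,\ldots,x_{M-1}$, choose a small cube inside the region and divide it into $N^{M-1}$ equal subcubes. Each point $z$ of the corner subcube determines a grid of $N^{M-1}$ translates, one in each subcube. On this grid each of $x_1,\ldots,x_M$ takes at most $MN$ values. Require of a function $H$ on the grid that, for every $I$, the sum of $Hw_I$ over each level set of $(x_i,\ i\notin I)$ be zero. These are at most $\binom Mk(MN)^{M-k}$ homogeneous linear equations in $N^{M-1}$ unknowns. Since $k\ge2$, for large $N$ there is a solution with $\max|H|=1/2$, and Gaussian elimination selects one measurably in $z$. Put $H=0$ off the cube.

Integrating over $z$ and summing over $I$ gives $\E[H(\dP)\Phi(S_k,Q_k)]=0$ for all bounded $\Phi$. So $1+H$ is a probability density which leaves the law of $(S_k,Q_k)$ unchanged. It equals $1$ on an open set but not almost everywhere, so it is not a Dirichlet density.
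\endpf

Replacing $w_I(x)$ by $\prod_{i\in I}x_i$ gives the corresponding examples for Theorem \ref{sample}, after noting that the total mass of $1+H$ can be normalized without affecting independence given $D_k$.

We do not know whether, for $k\ge2$ and infinitely many blocks, independence of $P_1$ alone from $Q_k$ is characteristic. The proof above needs all the deleted frequencies to be small, and does not apply to that question.

\end{document}
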